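# The exact rate of subexponential convergence for Markov processes and storage models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an ergodic Markov process with invariant law $\pi$, and let $\tau$ be the hitting time of a small set. We prove that any subexponential upper bound $O(H)$ on the total variation distance to equilibrium improves to the identity
$$\text{distance to equilibrium at time } t=\mathbb P_\pi(\tau>t)+o(H(t))$$
for suitably localised initial laws. We also give a necessary and sufficient condition for such a bound to hold. For storage processes with arbitrary subordinator input and asymptotically monotone release rate, we express the rate and its constant through the model parameters, and we characterise polynomial, exponential and uniform ergodicity. We also find the exact rate of heavy-tailed Langevin diffusions in every dimension.

## 1. Introduction

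Brešar, Mijatović and Sandrić [BMS] study how fast the storage process
$$X_t=x+A_t-\int_0^t r(X_s)\,ds \tag{1}$$
converges to equilibrium, where $A$ is a subordinator. Under irreducibility assumptions, they give sufficient conditions for exponential and uniform ergodicity. For power-law models they determine the polynomial rate up to a factor $t^{\pm\varepsilon}$. They leave polynomial lower bounds in Wasserstein distance open.

That precision reflects the available general theory.

* Upper bounds come from return-time moments and drift conditions [TT, FR, DFG].
* Lower bounds come from Hairer's tail comparison [Ha] and the **L**-drift conditions of [BM, BMR]. In the polynomial examples of that theory, the two bounds agree up to $t^{\pm\varepsilon}$. This is also the precision known for heavy-tailed Langevin diffusions [FR, BM, MX].
* First-order expansions are known in renewal theory [Ro, Sg], for countable chains [Is], and for correlations of dynamical systems with polynomial return times [Sa, Go]. They rely on generating functions and Wiener-type lemmas, and they suggest the form of our main term. Asmussen and Teugels [AT] treat the heavy-tailed M/G/1 queue.

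We prove a first-order expansion in total variation on a general state space, in discrete or continuous time, together with a converse. It covers the whole subexponential class, from slowly varying to stretched exponential rates. Regularity is required only of an upper bound, not of the return-time distribution. The proof uses a defective renewal inequality and needs no splitting or transforms.

## 2. Results

### 2.1 General Markov processes

Let $X$ be a Markov chain, or a càdlàg strong Markov process, on a Polish space $E$, with kernels $P_t$ and invariant probability $\pi$. For a finite signed measure put $\|\sigma\|=\sup_{0\le f\le1}|\sigma f|$. Set
$$d_\mu(t)=\|\mu P_t-\pi\|,\qquad \beta(t)=\int d_x(t)\,\pi(dx).$$
Thus $\beta$ is the $\beta$-mixing coefficient. We assume that $\beta(t)\to0$, that is, $d_x(t)\to0$ for $\pi$-almost every $x$.

Let $C$ be a Borel set, closed if time is continuous, with $\pi(C)>0$. We assume that $C$ is *small*: there are an integer $T\ge1$, a constant $c>0$ and a probability $\lambda$ with $P_T(x,\cdot)\ge c\lambda$ for all $x\in C$. Put
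$$\tau=\inf\{t\ge0:X_t\in C\},\qquad Q_t(x,\cdot)=\mathbb P_x(X_t\in\cdot\,,\ \tau>t),\qquad h_\mu(t)=\mathbb P_\mu(\tau>t),$$
$$h=h_\pi,\qquad k(t)=\sup_{x\in C}h_{P_1(x,\cdot)}(t),\qquad D(t)=\sup_{x\in C}d_x(t).$$

A positive function $H$ is *subexponential* if it is asymptotically equivalent to the tail $\bar F$ of a law $F$ on $[0,\infty)$ with $\overline{F*F}\sim2\bar F$. We may and do take $H=\bar F$. Examples are regularly or slowly varying tails, and $e^{-ct^\gamma}$ with $0<\gamma<1$. Every such $H$ satisfies $H(t+L)\sim H(t)$ for fixed $L$; see [FKZ].

In discrete time, functions of $t$, including $H$, are taken constant on each $[n,n+1)$. The letters $K,L$ denote positive integers.

**Theorem 1.** *Let $H$ be subexponential.*

*(a) $D=O(H)$ if and only if $h+k=O(H)$.*

*(b) Suppose these conditions hold. Then $\beta=2h+o(H)$. For $\mu=\pi(\cdot\mid C)$,*
$$\big\|\mu P_t-\pi-\big(h(t)\pi-\pi Q_t\big)\big\|=o(H(t)),\qquad d_\mu(t)=h(t)+o(H(t)). \tag{2}$$
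*If $k=o(H)$, then (2) holds for every $\mu$ with $h_\mu=o(H)$, and it holds uniformly over all $\mu$ carried by $C$.*

The expansion says that the law of $X_t$ lacks exactly the mass $\pi Q_t$ carried by stationary paths that have not yet met $C$. To first order, this mass is redistributed according to $\pi$.

Call $C$ *tame* if $k(t)\le K\,(h(t)-h(t+K))$ for some $K$ and all $t$. By (6) below, any single state of a chain is tame. So is any set satisfying the Harnack-type condition
$$h_{P_1(x,\cdot)}\le \mathrm{const}\cdot h_{P_2(y,\cdot)}\qquad(x,y\in C). \tag{3}$$

**Theorem 2.** *Let $C$ be tame.*

*(a) $D$ is subexponential if and only if $h$ is. In that case $d_x(t)\sim h(t)$ uniformly in $x\in C$, and $\beta(t)\sim2h(t)$.*

*(b) With no further assumption, either $D$ and $h$ both decay exponentially, or neither does. In the second case the equivalences in (a) hold along some sequence $t_n\to\infty$.*

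*(c) Suppose that $h>0$ and $h(t+1)\sim h(t)$. If (2) holds with $h$ in place of $H$, uniformly over $\mu$ carried by $C$, then $h$ is subexponential.*

The first assertion of (b) is a form of Kendall's classical theorem. The second shows that, outside the exponential case, $1$ is the only possible limit of $d_x/h$. It was inspired by the lower-limit theorem of Foss and Korshunov [FK]. Part (c) shows that subexponentiality is the right hypothesis.

The next theorem computes $h$ from the tail of $\pi$ and a weak limit theorem.

**Theorem 3.** *Let $V:E\to[0,\infty)$ be measurable. Assume that:*

* *for each $v$, the laws of $\tau$ under $\mathbb P_y$, $V(y)\le v$, are tight;*
* *under $\mathbb P_y$, $\tau/V(y)$ converges in law to a variable $\zeta\in(0,\infty)$ as $V(y)\to\infty$;*
* *$\pi(V>t)$ is regularly varying with index $-a\le0$.*

*Then $\mathbb E\zeta^a<\infty$ and $h(t)\sim\mathbb E[\zeta^a]\,\pi(V>t)$. If $C$ is tame, then $d_x(t)\sim\mathbb E[\zeta^a]\,\pi(V>t)$ for $x\in C$.*

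**Corollary 4.** *Let $\pi(dy)=e^{-U(y)}dy$ on $\mathbb R^n$, where $U$ is smooth and $\langle y,\nabla U(y)\rangle\to n+\kappa$ as $|y|\to\infty$, with $\kappa>0$. Then the diffusion $dX=-\nabla U(X)\,dt+\sqrt2\,dB$ satisfies, for every $x$,*
$$d_x(t)\sim\frac{\pi(|y|>2\sqrt t)}{\Gamma(1+\kappa/2)}.$$

For a one-dimensional logarithmic potential, the corresponding scaling form of the density was derived in the physics literature [KB].

### 2.2 Storage processes

In (1), let $A$ be a driftless subordinator with Lévy measure $\nu\ne0$. Write $\bar\nu(u)=\nu((u,\infty))$ and $m=\int z\,\nu(dz)\le\infty$. Let $r(0)=0$, and let $r$ be positive and Lipschitz on every $(0,R]$. A jump of $r$ at $0$ is allowed, so constant release is included. Solutions exist by [BRT].

Lemma 9 below shows that Theorems 1 and 2 apply to every such process that has an invariant law, with any $C=[0,R]$, $R>0$. No irreducibility assumption is needed.

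For explicit formulas we assume one of the following.

* **(I)** $r(u)\sim\rho(u)$, where $\rho:[0,\infty)\to(0,\infty)$ is continuous, nondecreasing and unbounded.
* **(II)** $r(u)\to r_\infty\in(m,\infty)$. In this case put $\rho\equiv r_\infty-m$.

These cases include every nondecreasing $r$ for which an invariant law can exist. Indeed, if $\sup r$ is finite and at most $m$, then $X$ dominates a reflected Lévy process with nonnegative mean. Define
$$G(u)=\int_0^u\frac{dv}{\rho(v)},\qquad N(t)=\int(G(z)-t)^+\,\nu(dz),$$
so that $N(G(u))=\int_u^\infty\bar\nu(v)/\rho(v)\,dv$.

**Theorem 5.** *Under (I) or (II), an invariant law exists if and only if $N(0)<\infty$. Assume this, let $H$ be subexponential, and let $0<\varepsilon<1$.*

*(a) Always, $d_0(t)\ge(1-o(1))\,N((1+\varepsilon)t)$.*

*(b) If $N=O(H)$, then $\pi(G>t)=N(t)+o(H(t))$, and $d_x(t)=O(H((1-\varepsilon)t))$ for every $x$.*

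*(c) Suppose $H(t)=O(H(2t))$. Then $d_0=O(H)$ if and only if $N=O(H)$. In that case $d_x=N+o(H)$ for every $x$, and $\beta=2N+o(H)$. In particular, if either $N$ or $d_0$ is regularly or slowly varying, then*
$$\|P_t(x,\cdot)-\pi\|\sim\int_{G^{-1}(t)}^\infty\frac{\bar\nu(v)}{\rho(v)}\,dv\qquad\text{for every }x.$$

*(d) $X$ is exponentially ergodic if and only if $\int_{(1,\infty)}e^{cG}\,d\nu<\infty$ for some $c>0$.*

*(e) $X$ is uniformly ergodic if and only if $G(\infty)<\infty$.*

The existence criterion is essentially classical [BRT]. Stationary tails were studied in [As, KY]. The sufficiency halves of (d) and (e) are close to results of [BMS]. The main new assertions are (a), (c) and the rate in (b), which also yield the necessity in (d).

Here are some instances of (c), with $0<\theta<1$. The third row lies on the critical line, which the power-law results of [BMS] exclude.

| $r(u)\sim$ | $\bar\nu(u)\sim$ | $d_x(t)\sim$ |
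|---|---|---|
| $r_\infty>m$ | $cu^{-\alpha}$, $\alpha>1$ | $\dfrac{c\,t^{1-\alpha}}{(\alpha-1)(r_\infty-m)^\alpha}$ |
| $bu^\theta$ | $cu^{-\alpha}$, $\alpha+\theta>1$ | $\dfrac{c\,(b(1-\theta)t)^{-(\alpha+\theta-1)/(1-\theta)}}{b(\alpha+\theta-1)}$ |
| $bu^\theta$ | $cu^{\theta-1}(\log u)^{-\alpha}$, $\alpha>1$ | $\dfrac{c}{b(\alpha-1)}\Big(\dfrac{\log t}{1-\theta}\Big)^{1-\alpha}$ |
| $bu$ | $c(\log u)^{-\alpha}$, $\alpha>1$ | $\dfrac{c\,(bt)^{1-\alpha}}{b(\alpha-1)}$ |

For stretched exponential rates our explicit result is logarithmic. If $r\sim bu^\theta$ and $-\log\bar\nu(u)\sim cu^\gamma$ with $0<\gamma<1-\theta$, then (a) and (b) give
$$-\log d_0(t)\sim c\,(b(1-\theta)t)^{\gamma/(1-\theta)}.$$

Finally, let $\mathcal W_p$ be the Wasserstein distance of order $p\ge1$.

**Corollary 6.** *(a) In the second row of the table, if $p<\alpha+\theta-1$, then*
$$\mathcal W_p(P_t(x,\cdot),\pi)^p\asymp t^{-(\alpha+\theta-1-p)/(1-\theta)}.$$

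*(b) Suppose that $\int (z\vee z^p)\,\nu(dz)<\infty$ and $r(v)-r(u)\ge\psi(v-u)$ for $u\le v$, where $\psi\ge0$ is convex and vanishes exactly at $0$. Then $\mathcal W_p(P_t(x,\cdot),\pi)$ decays exponentially.*

Under the hypothesis of (b) with $\psi(s)=cs^q$, $q>1$, [BMS] prove a polynomial upper bound and ask for lower bounds. Part (b) shows that no polynomial lower bound holds there when $\nu\neq0$. Part (a) gives matching bounds in a regime where the rate is polynomial.

## 3. Two lemmas on subexponential functions

**Lemma 7.** *Let $H$ be subexponential.*

*(i) For each $K$ there is $t_K$ with the following property. If $t\ge t_K$ and $\eta$ is a measure on $[0,\infty]$ with $\eta((s,\infty])\le MH(s)$ for all $s\le t$, then*
$$\int_{(K,t-K]}H(t-s)\,\eta(ds)\le3MH(K)H(t).$$

*(ii) Let $\phi\ge0$ be nonincreasing with $\phi=O(H)$. If $\phi(t)-\phi(t+L)$ is nonincreasing in $t$, then it is $o(H(t))$.*

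*Proof.* (i) We have $\overline{F*F}(t)=H(t)+\int_{[0,t]}H(t-s)F(ds)$. The range $[0,K]$ contributes at least $(1-H(K))H(t)$ to this integral. Hence the range $(K,t-K]$ contributes at most $(H(K)+o(1))H(t)$.

For $t>2K$, the function $f(s)=H(\max(t-s,K))\mathbf 1_{s>K}$ is nondecreasing, and constant for $s\ge t-K$. Integrating over its level sets gives
$$\int f\,d\eta\le M\int f\,dF\le M\big[(H(K)+o(1))H(t)+H(K)H(t-K)\big].$$
The $o(1)$ does not depend on $\eta$, and $H(t-K)\sim H(t)$.

(ii) For each $n$, telescoping gives $n(\phi(t)-\phi(t+L))\le\phi(t-nL)$. Divide by $H(t)$, let $t\to\infty$, and then let $n\to\infty$. ∎

By (i), a sum of two independent nonnegative variables with tails $O(H)$ has tail $O(H)$.

We will often use the following *absorption argument*. Let $g\ge0$ be locally bounded, and suppose $g(t)\le q\sup_{s\le t}g(s)+c$ for $t\ge t_0$, where $q<1$. Then $g\le\max\{\sup_{s\le t_0}g(s),\ c/(1-q)\}$.

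**Lemma 8.** *Let $\phi:[0,\infty)\to(0,1]$ be right-continuous and nonincreasing. Suppose $\phi\to0$, but $\phi$ does not decay exponentially. Then there are a subexponential $H$ and times $t_n\to\infty$ such that $\phi=O(H)$ and $\phi(t_n)=H(t_n)$ for $n\ge1$.*

*Proof.* Let $\Phi(s)=e^{-s}(1+s)^{-2}$, $t_0=0$, $a_0=1$ and $\epsilon_{-1}=1$. Given $t_n$ and $a_n\ge\phi(t_n)$, choose $\epsilon_n>0$ so small that
$$\epsilon_n\le\epsilon_{n-1}/3,\qquad \epsilon_nt_n\le1,\qquad \phi(t_n+1/\epsilon_n)<a_n\Phi(1).$$
Set $H(t)=a_n\Phi(\epsilon_n(t-t_n))$ on $[t_n,t_{n+1}]$, where $t_{n+1}$ is the first time after $t_n+1/\epsilon_n$ at which this expression is at most $\phi(t)$. This time is finite because $\phi$ does not decay exponentially.

Monotonicity and right-continuity give $a_{n+1}:=H(t_{n+1})=\phi(t_{n+1})$. By construction, $\phi\le H/\Phi(1)$ and $a_n\le\Phi(1)^n$.

Write $s=\epsilon_n(t-t_n)$. The hazard rate $q=-H'/H=\epsilon_n(1+2/(1+s))$ decreases to $0$ on $[0,\infty)$, and $tq(t)\le s+3$. Therefore
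$$\int_0^\infty e^{tq(t)}H(t)q(t)\,dt\le3e^3\sum_na_n<\infty.$$
By Pitman's criterion [Pi], a tail is subexponential if its hazard rate decreases to $0$ and this integral is finite. ∎

## 4. Proofs of the general results

### 4.1 Preliminaries

For a finite signed measure $\sigma$, put $\sigma\Lambda_t=\sigma Q_t-(\sigma Q_t1)\pi$ and $\eta(ds)=\mathbb P_{|\sigma|}(\tau\in ds)$. The strong Markov property at $\tau$ gives
$$\|\sigma P_t-\sigma(E)\pi-\sigma\Lambda_t\|\le\int_{[0,t]}D(t-s)\,\eta(ds),\qquad \|\sigma\Lambda_t\|\le\eta((t,\infty]). \tag{4}$$
Since $D\le1$ is nonincreasing, it follows that
$$d_\mu(2t)\le D(t)+h_\mu(t). \tag{5}$$

By stationarity,
$$h(t)-h(t+L)=\mathbb P_\pi\big(X\text{ visits }C\text{ during }[0,L)\text{ but not during }[L,L+t]\big). \tag{6}$$
This is nonincreasing in $t$. So Lemma 7(ii) shows that $h=O(H)$ implies $h(t)-h(t+L)=o(H(t))$, and hence $k=o(H)$ if $C$ is tame. Also $h(t)\to0$, because the stationary sequence $(X_n)$ is mixing and $\pi(C)>0$.

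Next, for $t\ge1$,
$$h_{\mu P_L}(t)\le h_\mu(t)+Lk(t-1). \tag{7}$$
To see this, suppose $X$ visits $C$ during $[0,L)$ but not during $[L,L+t]$. Let $j<L$ be the last integer with a visit during $[j,j+1)$. If $\tau_j$ is the first visit at or after time $j$, there is no visit during $[\tau_j+1,\tau_j+t]$. Apply the strong Markov property at each of $\tau_0,\dots,\tau_{L-1}$ and sum.

Finally,
$$k(t)\to0\quad\Longrightarrow\quad D(t)\to0. \tag{8}$$
Indeed, $\pi\ge c\pi(C)\lambda$, so $d_\lambda\to0$. For $x\in C$, write $P_T(x,\cdot)$ as $c\lambda$ plus a remainder of mass $1-c$. Then (5) and (7) give
$$D(T+2t)\le d_\lambda(2t)+(1-c)D(t)+Tk(t-1).$$
Hence $D(\infty)\le(1-c)D(\infty)$, which proves (8).

### 4.2 Proof of Theorem 1(a)

Suppose $h+k=O(H)$. By (8), we can fix $L$ with $2D(L)\le1/8$. For $x\in C$, apply (4) to $\sigma=P_L(x,\cdot)-\pi$.

The measure $\eta$ has total mass at most $1/8$. Since $|\sigma|\le P_L(x,\cdot)+\pi$, inequality (7) bounds its tail by $MH$, with $M$ independent of $x$. Let $B_t=\sup_{s\le t}D(s)/H(s)$. Splitting the integral in (4) at $K$ and $t-K$ gives, for large $t$,
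$$D(t+L)\le\tfrac18B_tH(t-K)+3MH(K)B_tH(t)+MH(t-K).$$
Fix $K$ with $3MH(K)\le1/8$. For large $t$ we have $H(t-K)\le2H(t+L)$, and so
$$D(t+L)/H(t+L)\le B_t/2+2M.$$
By absorption, $D=O(H)$.

Conversely, suppose $D\le BH$. Let $\mu$ be $\pi$, or $P_1(x,\cdot)$ with $x\in C$. In both cases $d_\mu\le D$, so
$$\begin{aligned}\pi(C)-D(t)&\le\mu P_t(C)=\mathbb E_\mu[P_{t-\tau}(X_\tau,C);\tau\le t]\\&\le\mathbb E_\mu[\pi(C)+D(t-\tau);\tau\le t-K]+h_\mu(t-K)-h_\mu(t).\end{aligned}$$
Put $M_t=\sup_{s\le t}h_\mu(s)/H(s)$. Rearranging and using Lemma 7(i),
$$h_\mu(t)\le(1-\pi(C))M_tH(t-K)+2BH(t-K)+3BH(K)M_tH(t).$$
Fix $K$ with $3BH(K)\le\pi(C)/3$. Then
$$h_\mu(t)/H(t)\le(1-\pi(C)/2)M_t+3B\qquad(t\ge t_0),$$
with $t_0$ independent of $\mu$. Since $M_{t_0}\le1/H(t_0)$, absorption bounds $h_\mu/H$ uniformly in $\mu$. Thus $h+k=O(H)$. ∎

### 4.3 Proof of Theorem 1(b)

Let $D\le BH$. Every $\mu$ in the statement satisfies $h_{\mu P_L}=o(H)$ for each $L$, by (6) or (7). It also satisfies $d_\mu(L)\to0$ as $L\to\infty$, by (5). If $k=o(H)$, both facts are uniform over $\mu$ carried by $C$, and so are the estimates below.

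*The expansion.* Fix $L$ and apply (4) to $\sigma=\mu P_L-\pi$. Now $\eta$ has mass $2d_\mu(L)$ and tail at most $MH$, where $M$ depends on $L$. For fixed $K$,
$$\eta((t-K,t])\le h_{\mu P_L}(t-K)+h(t-K)-h(t)=o(H(t)).$$
So the integral in (4) is at most
$$2d_\mu(L)BH(t-K)+3BMH(K)H(t)+o(H(t)).$$
Letting $t\to\infty$ and then $K\to\infty$ gives
$$\limsup_{t\to\infty}\frac{\|\mu P_{t+L}-\pi-\sigma\Lambda_t\|}{H(t)}\le2Bd_\mu(L). \tag{9}$$

We have $\|\mu P_L\Lambda_t\|\le h_{\mu P_L}(t)=o(H(t))$. Also $\pi Q_{t+L}\le\pi Q_t$, and their masses differ by $o(H(t))$. Hence $\sigma\Lambda_t=-\pi\Lambda_{t+L}+o(H(t))$ in norm. Substituting in (9) and shifting time,
$$\limsup_{t\to\infty}\|\mu P_t-\pi+\pi\Lambda_t\|/H(t)\le2Bd_\mu(L).$$
Let $L\to\infty$. Since $-\pi\Lambda_t=h(t)\pi-\pi Q_t$, this is the first assertion of (2).

*The norm of the main term.* By (4), $\|\pi\Lambda_t\|\le h(t)$. Testing against the function $Q_K1$ gives
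$$\|\pi\Lambda_t\|\ge h(t+K)-h(K)h(t).$$
Here $h(t+K)=h(t)+o(H(t))$, and $h(K)$ can be made arbitrarily small. So $\|\pi\Lambda_t\|=h(t)+o(H(t))$, which completes (2).

*The mixing coefficient.* Let $\sigma_x=P_L(x,\cdot)-\pi$. The measure $\int|\sigma_x|\,\pi(dx)$ has mass $2\beta(L)$ and is at most $2\pi$. Integrate (4) over $x$ and argue as for (9). This gives
$$\limsup_{t\to\infty}\frac{|\beta(t+L)-I(t)|}{H(t)}\le2B\beta(L),\qquad I(t):=\int\|\sigma_x\Lambda_t\|\,\pi(dx)\le2h(t).$$
Testing against $Q_K1$ gives $I(t)\ge\pi|g|-2h(K)h(t)$, where $g=P_LQ_{t+K}1-h(t+K)$. Since $\pi g=0$ and $\pi Q_K\le\pi$,
$$\pi|g|=2\pi g^+\ge2\pi Q_Kg\ge2h(t+L+2K)-2h(K)h(t).$$
As $K$ is arbitrary, $I=2h+o(H)$. Letting $L\to\infty$ proves $\beta=2h+o(H)$. ∎

### 4.4 Proof of Theorem 2

(a) Apply Theorem 1 with $H\sim D$ or $H\sim h$. Tameness gives $k=o(H)$, so $D=h+o(H)$ and hence $D\sim h$. The other assertions are then part of Theorem 1(b).

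(b) Suppose $h$ does not decay exponentially. Take $H$ and $t_n$ from Lemma 8 with $\phi=h$. Theorem 1 gives the equivalences along $t_n$. In particular $D(t_n)\sim H(t_n)$, so $D$ does not decay exponentially.

Now suppose $h$ decays exponentially. Then so does $k$, and $D\to0$ by (8). If $D$ did not decay exponentially, we could apply Lemma 8 to $\phi(t)=D(\lfloor t\rfloor)$. Theorem 1 would then give $D=h+o(H)=o(H)$, contradicting $\phi(t_n)=H(t_n)$.

(c) Evaluate (2) on the set $C$, noting that $\pi Q_s(C)=0$. For $\varepsilon>0$ there is $K$ such that
$$P_s(x,C)-\pi(C)\ge(1-\varepsilon)\pi(C)h(s)\qquad(s\ge K,\ x\in C).$$
Therefore
$$\begin{aligned}\pi(C)h(t)&=\mathbb E_\pi[P_{t-\tau}(X_\tau,C)-\pi(C);\tau\le t]\\&\ge(1-\varepsilon)\pi(C)\,\mathbb E_\pi[h(t-\tau);\tau\le t-K]-\big(h(t-K)-h(t)\big).\end{aligned}$$
Since $h(t-K)\sim h(t)$, we get $\mathbb E_\pi[h(t-\tau);\tau\le t]\le(1+o(1))h(t)$. So the sum of two independent copies of $\tau$ has tail at most $(2+o(1))h$. The reverse inequality always holds. ∎

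### 4.5 Proof of Theorem 3

Write $\Pi(t)=\pi(V>t)$, $\omega_\varepsilon=\mathbb P(\zeta\ge1/\varepsilon)$ and $J_\varepsilon(t)=\int_{V>\varepsilon t}h_y(t)\,\pi(dy)$. Tightness and weak convergence give
$$\limsup_{t\to\infty}\ \sup_{V(y)\le\varepsilon t}h_y(t)\le\omega_\varepsilon.$$
Now $h(s+t)=\int h_y(t)\,\pi Q_s(dy)$ and $\pi Q_s\le\pi$. Hence
$$J_\varepsilon(t)\le h(t),\qquad h(s+t)\le J_\varepsilon(t)+(\omega_\varepsilon+o(1))\,h(s). \tag{10}$$

Fix $\delta\in(0,1)$. When $V(y)$ is large, weak convergence gives, for all $t$,
$$\mathbb P(\zeta V(y)>(1+\delta)t)-\delta\le h_y(t)\le\mathbb P(\zeta V(y)>(1-\delta)t)+\delta.$$
Also $\int_{V>\varepsilon t}\mathbb P(\zeta V(y)>ut)\,\pi(dy)=\mathbb E\,\Pi(t\max(\varepsilon,u/\zeta))$. Regular variation and dominated convergence, followed by $\delta\to0$, give
$$J_\varepsilon(t)/\Pi(t)\to\mathbb E[\min(\zeta,1/\varepsilon)^a].$$
Consequently $\liminf h/\Pi\ge\mathbb E\zeta^a$.

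In (10), take $s=t$ and choose $\varepsilon$ with $2^a\omega_\varepsilon<1/2$. Absorption shows that $\ell=\limsup h/\Pi$ is finite. Next take $s=\delta t$, which gives
$$(1+\delta)^{-a}\ell\le\mathbb E\zeta^a+\omega_\varepsilon\delta^{-a}\ell.$$
Let $\varepsilon\to0$ and then $\delta\to0$ to obtain $\ell\le\mathbb E\zeta^a$. The last assertion follows from Theorem 2(a). ∎

### 4.6 Proof of Corollary 4

The diffusion is nonexplosive and ergodic, and closed balls are small [RT]. The parabolic Harnack inequality gives $P_1f(x)\le\mathrm{const}\cdot P_2f(y)$ for bounded $f\ge0$ and $x,y$ in a fixed ball. So balls satisfy (3).

Let $V(y)=|y|^2$. By Itô's formula, $V_t=V(X_t)$ satisfies
$$dV_t=b(X_t)\,dt+2\sqrt{2V_t}\,dB'_t,\qquad b(y)=2n-2\langle y,\nabla U(y)\rangle\to-2\kappa,$$
for a Brownian motion $B'$. With $b$ replaced by a constant $-2\kappa'<0$, this is a squared Bessel process of dimension $-\kappa'$ run at speed $2$. Started from $v$, it hits $0$ at a time distributed as $v/(4\gamma_{1+\kappa'/2})$, where $\gamma_s$ is a standard gamma variable of shape $s$ [GY].

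Let $C$ be a centred ball containing $x$, outside which $b\le-\kappa$. The one-dimensional comparison theorem shows that $\tau$ is tight over bounded sets of starting points.

Outside a larger centred ball $C'$, the drift lies between $-2(\kappa+\varepsilon)$ and $-2(\kappa-\varepsilon)$. So the hitting time of $C'$ lies between the times at which the two comparison processes reach a fixed level. By scaling, these times divided by $v$ converge in law to $1/(4\gamma_{1+(\kappa\pm\varepsilon)/2})$ as $v\to\infty$. The remaining time from $C'$ to $C$ is tight. Letting $\varepsilon\to0$ shows that $\tau/V(y)$ converges in law to $\zeta=1/(4\gamma_{1+\kappa/2})$.

For each $s>0$, the hypothesis gives $e^{U(y)-U(sy)}\to s^{-n-\kappa}$ as $|y|\to\infty$. Hence $\pi(V>t)$ is regularly varying with index $-\kappa/2$. Finally,
$$\mathbb E\zeta^{\kappa/2}=\frac{2^{-\kappa}}{\Gamma(1+\kappa/2)},\qquad 2^{-\kappa}\pi(V>t)\sim\pi(V>4t).$$
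Theorem 3 now applies. ∎

## 5. Proofs for storage processes

For $0\le u\le v\le R$ we have $r(v)-r(u)\ge-\Gamma_R(v-u)$ for some constant $\Gamma_R$. So the distance between two solutions of (1) with the same input grows at most by the factor $e^{\Gamma_Rt}$ while both stay in $[0,R]$. This gives uniqueness and the Feller property, and it shows that solutions with the same input stay ordered.

**Lemma 9.** *Every $[0,R]$ is small. If an invariant law $\pi$ exists, then $\beta(t)\to0$, $\pi$ has unbounded support, and every $[0,R]$ with $R>0$ is tame and has positive $\pi$-measure.*

*Proof.* We obtain smallness by varying a jump time, an idea used in [Ku].

First, suppose that $X_0\le b$, $A_T\le\varepsilon$ and $T>(b+\varepsilon)/\min_{[\varepsilon,b+\varepsilon]}r$. The path must then enter $[0,\varepsilon]$ by time $T$, so $X_T\le2\varepsilon$. A driftless subordinator satisfies $\mathbb P(A_T\le\varepsilon)>0$. Hence an invariant law charges every $[0,R]$.

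Choose $\varepsilon,z_1$ with $\nu([4\varepsilon,z_1])>0$. Put $b=R+z_1$ and take an integer $T$ as above. Let $\Omega_0$ be the event that exactly one jump during $[0,T]$ has size in $[4\varepsilon,z_1]$, and that the remaining input totals at most $\varepsilon$. Then $\mathbb P(\Omega_0)>0$.

Condition on $\Omega_0$, on the size of that jump and on the remaining input. The jump time $s$ is uniform on $[0,T]$. For $x\le R$, write $X_T=F(s)$. Then $F(0)\le2\varepsilon$ and $F(T)\ge4\varepsilon$.

The paths with jump times $s<s'$ differ at time $s'$ by at most $(s'-s)\sup_{[0,b+\varepsilon]}r$. So $F$ is Lipschitz with the deterministic constant $\ell=e^{\Gamma_{b+\varepsilon}T}\sup_{[0,b+\varepsilon]}r$. Every Borel set $B\subset[2\varepsilon,4\varepsilon]$ lies in the range of $F$, so $|B|\le\ell\,|F^{-1}(B)|$. Thus
$$P_T(x,B)\ge\mathbb P(\Omega_0)\,|B|/(\ell T)\qquad(x\le R),$$
and $[0,R]$ is small.

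In particular, any two starting points have non-singular laws at some integer time. When an invariant law exists, this implies $d_x\to0$ for $\pi$-almost every $x$ [KS].

Finally, choose $\delta\in(0,1)$ with $\delta\sup_{[0,R+1]}r\le1$. If $A_1-A_{1-\delta}\ge R+1$, then $X_1\ge R$. Hence $q=\mathbb P_0(X_1\ge R)>0$, and $\pi$ has unbounded support. By ordering, $h_{P_2(y,\cdot)}\ge q\,h_{P_1(R,\cdot)}=qk$ for all $y$. This is (3). ∎

### Proof of Theorem 5

Throughout, $C=[0,R]$ with $R$ large, and $\bar\pi(u)=\pi((u,\infty))$.

**Step 1: a lower bound on the stationary tail.** Suppose $\pi$ exists. Apply the generator to $f(y)=-\int_y^\infty\varphi$, where $\varphi\in C_c(0,\infty)$. The result is the bounded function
$$-r(y)\varphi(y)+\int_y^\infty\varphi(u)\bar\nu(u-y)\,du,$$
whose $\pi$-integral is zero. This gives the level-crossing identity
$$r(u)\,\pi(du)=\Big(\int_{[0,u)}\bar\nu(u-y)\,\pi(dy)\Big)du\qquad\text{on }(0,\infty).$$
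In case (I), it yields $\bar\pi(u)\ge\pi([0,u])\int_u^\infty\bar\nu/r$. In case (II), integrating it over $(u,\infty)$ yields
$$(r_\infty+o(1))\,\bar\pi(u)\ge m\bar\pi(u)+\pi([0,u])\int_u^\infty\bar\nu.$$
In both cases $N(0)<\infty$, and
$$\pi(G>t)\ge(1-o(1))\,N(t). \tag{11}$$

**Step 2: comparison with a Lévy process.** From now on assume $N(0)<\infty$. Define
$$G_R(z)=G(R+z)-G(R),\qquad S_t=\sum_{s\le t}G_R(\Delta A_s),\qquad c_R=\inf_{u\ge R}\frac{r(u)}{\rho(u)},$$
and $N_R(t)=\int(G_R-t)^+d\nu$. Since $G$ is concave, $G_R\le G$ and $N_R\le N$. Moreover,
$$v_R:=c_R-N_R(0)\to1\qquad(R\to\infty).$$
In case (I), this holds because $c_R\to1$ and, by dominated convergence, $N_R(0)\to0$. In case (II), $c_R\to r_\infty/(r_\infty-m)$ and $N_R(0)=m/(r_\infty-m)$.

Let $Y_t=(G(X_t)-G(R))^+$. By concavity, its jumps are at most those of $S$. Its continuous part decreases at rate at least $c_R$ while $Y>0$. Hence
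$$0<Y_t\le Y_0+S_t-c_Rt\qquad\text{on }\{\tau>t\}. \tag{12}$$

For $c>N_R(0)$, put $W_c=\sup_t(S_t-ct)$. If $X_0=0$, the same comparison from the last zero of $Y$ gives
$$Y_t\le\sup_{s\le t}\big(S_t-S_s-c_R(t-s)\big).$$
By time reversal, $Y_t$ is stochastically dominated by $W_{c_R}$.

**Step 3: the tail of $W_c$.** Let $q=N_R(0)/c$. By the Pollaczek–Khinchine formula, $W_c$ is distributed as a sum of $J$ independent variables with tail $\phi=N_R/N_R(0)$, where $J$ is independent of them and $\mathbb P(J=j)=(1-q)q^j$. In particular $\mathbb P(W_c>0)=q$. If $N$ decays exponentially, so does the tail of $W_c$.

We claim that $N=O(H)$ implies
$$w(t):=\mathbb P(W_c>t)\le\frac{N(t)}{c-N_R(0)}+o(H(t)). \tag{13}$$
Let $\phi\le MH$. Conditioning on the first summand and using Lemma 7(i),
$$w(t)\le qw(t-K)+q\phi(t-K)+3MH(K)H(t)\sup_{s\le t}\frac{w(s)}{H(s)}.$$
Taking $K$ large, absorption gives $w\le BH$ for some $B$.

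Since $\phi$ is convex, Lemma 7(ii) applies to it. So $e=w-q\phi/(1-q)$ satisfies
$$e(t)\le qe(t-K)+3MBH(K)H(t)+o(H(t)).$$
Divide by $H(t)$, and let $t\to\infty$ and then $K\to\infty$. This gives $\limsup e/H\le0$, which implies (13).

**Step 4: existence and tail of $\pi$.** The laws $P_t(0,\cdot)$ are tight. In case (I), this follows from $\mathbb P_0(X_t>R)\le N_R(0)/c_R\to0$. In case (II), it follows from Step 2 because $G$ is unbounded.

By the Krylov–Bogoliubov theorem, $\pi$ exists. By Lemma 9 and (8), $d_x\to0$ for every $x$. So under $\mathbb P_\pi$, the variable $Y_0$ is stochastically dominated by $W_{c_R}$.

If $N=O(H)$, then (13) and Lemma 7(ii), applied to the convex function $N$, give
$$\pi(G>t)\le N(t)/v_R+o(H(t)).$$
Letting $R\to\infty$ and using (11) proves the first assertion of (b).

**Step 5: lower bounds on the rate.** If $G(\infty)<\infty$, then $N$ vanishes eventually and (a) is trivial. So let $G(\infty)=\infty$. For $s\le\tau$,
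$$G(X_s)\ge G(X_0)-s\sup_{u\ge R}\frac{r(u)}{\rho(u)}+\frac{A_s}{\rho(\infty)},$$
where the last term is $0$ in case (I). The mean slope of the right side tends to $-1$ as $R\to\infty$. For large $R$, the strong law of large numbers therefore gives
$$\sup_{G(y)>(1+\varepsilon)t}\mathbb P_y(\tau\le t)\to0. \tag{14}$$
Since $d_y(t)\ge\pi(C)-\mathbb P_y(\tau\le t)$, the process is not uniformly ergodic. This is the necessity in (e).

Now drive two solutions by the same input: $X^0$ starts at $0$, and $X^\pi$ starts from an independent variable with law $\pi$. They are ordered, so $\mathbb P(X^0_t\le R)\ge\pi(C)$. By independence and (14),
$$d_0(t)\ge\mathbb P(X^0_t\le R<X^\pi_t)\ge\pi\big(G>(1+\varepsilon)t\big)\,\big(\pi(C)-o(1)\big).$$
Use (11) and let $R\to\infty$ to obtain (a).

The integral condition in (d) is equivalent to exponential decay of $N$. So (a) gives the necessity in (d).

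**Step 6: upper bounds on the rate.** Take $R\ge x$ with $v_R>1-\varepsilon$, and put $W'=W_{c_R-1+\varepsilon}$. By (12) and Step 4,
$$h_y(t)\le\mathbb P\big(G(y)+W'>(1-\varepsilon)t\big),\qquad h(t)\le\mathbb P\big(W+W'>(1-\varepsilon)t\big), \tag{15}$$
where $W$ is a copy of $W_{c_R}$ independent of $W'$.

If $N=O(H)$, then (13) gives $h(t)=O(H((1-\varepsilon)t))$. The function $t\mapsto H((1-\varepsilon)t)$ is subexponential and $C$ is tame. So Theorem 1(a) completes the proof of (b).

If $N$ decays exponentially, so does $h$, and hence so does $D$, by Theorem 2(b). Then (5) and (15) give exponential decay of every $d_y$, at a rate independent of $y$. If $G$ is bounded, $N$ vanishes eventually and this bound is uniform in $y$. This proves (d) and (e).

**Step 7: the exact rate.** Let $H(t)=O(H(2t))$. The equivalence in (c) follows from (a) and (b).

Assume $N=O(H)$. By Step 6, $h=O(H)$ for all large $R$. Theorem 1 then gives
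$$d_x=h+o(H),\qquad d_0=h+o(H),\qquad \beta=2h+o(H).$$
Take $\varepsilon$ small and $R$ as in Step 6. By (15), $h_y(t)\to0$ uniformly over $G(y)\le(1-2\varepsilon)t$. Therefore
$$\begin{aligned}h((1+\varepsilon)t)=\int h_y(t)\,\pi Q_{\varepsilon t}(dy)&\le\pi\big(G>(1-2\varepsilon)t\big)+o(1)\,h(\varepsilon t)\\&\le N((1-2\varepsilon)t)+o(H(t)).\end{aligned}$$
Together with (a), this yields
$$N((1+\varepsilon)t)-o(H(t))\le d_x(t)\le N\Big(\frac{1-2\varepsilon}{1+\varepsilon}\,t\Big)+o(H(t)).$$
By convexity, $|N(st)-N(t)|\le4|s-1|\,N(t/4)$ for $s\ge1/2$, and $N(t/4)=O(H(t))$. Letting $\varepsilon\to0$ proves (c). ∎

### Proof of Corollary 6

We use the inequality [Vi, Theorem 6.15]
$$\mathcal W_p(\mu,\pi)^p\le2^{p-1}\int u^p\,|\mu-\pi|(du). \tag{16}$$

(a) Put $g=G^{-1}(t)\asymp t^{1/(1-\theta)}$. By Theorem 5 and its proof, $d_x(t)\sim h(t)\sim N(t)\sim\bar\pi(g)$, and $\bar\pi(u)\asymp u^{1-\alpha-\theta}$. We must show that $\mathcal W_p^p\asymp g^pN(t)$.

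Ordering and stationarity give $\mathbb P_x(X_t>u)\le\bar\pi(u)/\pi([x,\infty))$. Splitting the integral in (16) at $g$ therefore gives $\mathcal W_p^p=O(g^pN(t))$.

For the lower bound, note that $G(2g)\le2t$ by concavity. So (15), with $\varepsilon<1/3$, gives $\sup_{y\le2g}h_y(3t)\to0$. Hence
$$\pi Q_t((2g,\infty))\ge h(4t)-o(h(t))\ge c_1N(t)$$
for some $c_1>0$ and all large $t$.

Let $f(u)=\min((u-g)^+,g)$. Then $\pi f\le g\bar\pi(g)=o(g)$, and (2) gives
$$\pi f-P_tf(x)=\pi Q_tf-h(t)\,\pi f+o(gN(t))\ge(c_1-o(1))\,gN(t).$$
On the other hand, $f$ is nonnegative and 1-Lipschitz, and it vanishes on $[0,g]$. Hölder's inequality, applied to an optimal coupling, gives
$$\pi f-P_tf(x)\le\mathcal W_p\cdot\bar\pi(g)^{1-1/p}.$$
Combining the last two displays proves the lower bound.

(b) Convexity gives $r(u)\ge\psi(1)u$ for $u\ge1$. Also $\int((u+z)^p-u^p)\,\nu(dz)=O(1+u^{p-1})$. So the generator $\mathcal L$ satisfies $\mathcal Lu^p\le c_2-c_3u^p$ for some $c_2,c_3>0$, as observed in [BMS].

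By Lemma 9, every sublevel set of $u^p$ is small. Harris' theorem [HM] then gives exponential decay of $\int(1+u^p)\,|P_t(x,\cdot)-\pi|(du)$. Now apply (16). ∎
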